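\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}

\title[The boundary of a Sobolev $(p,q)$-extension domain]{A short proof of the zero volume theorem for boundaries of Sobolev $(p,q)$-extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le q<p<\infty$. Koskela, Ukhlov and Zhu showed that a Sobolev $(p,q)$-extension domain $\Omega\subset\rn$ satisfies $|\partial\Omega|=0$ if it is $q$-fat at almost every boundary point, and that no fatness assumption is needed when $q>n-1$ or $n=2$. We give a one-page proof, in which the extension operator is applied to a sawtooth function. It uses neither set functions nor the fine topology. We also give a short construction of their examples with $|\partial\Omega|>0$ for $q<n-1$.
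\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $1\le q\le p<\infty$. We call a bounded domain $\Omega\subset\rn$ a Sobolev $(p,q)$-extension domain when there are a map
\[
E:W^{1,p}(\Omega)\to W^{1,q}(\rn),
\]
not necessarily linear, and a constant $\|E\|<\infty$ such that, for all $u\in W^{1,p}(\Omega)$,
\[
(Eu)|_\Omega=u\quad\text{and}\quad \|Eu\|_{W^{1,q}(\rn)}\le\|E\|\,\|u\|_{W^{1,p}(\Omega)}.
\]

Lipschitz domains and, more generally, $(\eps,\delta)$-domains have this property with $q=p$; see \cite{Stein,Jones}. Haj\l asz, Koskela and Tuominen \cite{HKT} proved that every $(p,p)$-extension domain satisfies
\begin{equation}\label{eq:density}
|B(x,r)\cap\Omega|\ge c\,r^n\qquad (x\in\overline\Omega,\ 0<r\le1).
\end{equation}
Its boundary then has no points of density, and so $|\partial\Omega|=0$.

For $q<p$, outward cusps show that \eqref{eq:density} can fail \cite{MP}. Ukhlov \cite{U} found a substitute for $q>n$, involving a set function $\Phi$ generated by the extension operator. Koskela, Ukhlov and Zhu developed this method and obtained the following result \cite[Theorem 1.5]{KUZ}. Fatness is a Wiener-type condition, recalled in Section 2.

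\begin{thm}\label{thm:main}
Let $1\le q<p<\infty$ and let $\Omega\subset\rn$ be a Sobolev $(p,q)$-extension domain. Assume that
\begin{enumerate}
\item[(a)] $\Omega$ is $q$-fat at almost every point of $\partial\Omega$, or
\item[(b)] $q>n-1$ or $n=2$.
\end{enumerate}
Then $|\partial\Omega|=0$.
\end{thm}

The proof in \cite{KUZ} constructs $\Phi$ and establishes its additivity properties. It then derives a density estimate involving $\Phi$ from the fine continuity of Sobolev functions, and differentiates $\Phi$ with respect to volume. Case (b) is reduced to case (a) by a Teichm\"uller-type capacity estimate. Rajala and Zhu \cite{RZ} followed the same scheme for extensions into $BV$. Koskela and Mishra \cite{KM} combined $\Phi$ with an iteration to obtain $|\partial\Omega|=0$ without fatness when $q<n$ and $p<nq/(n-q)$, and Alvarado and Mishra \cite{AM} adapted that argument to metric spaces.

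Our proof needs no density estimate for $\Omega$, and hence no set function. Under (a) or (b), the values of a function in $W^{1,q}(\rn)$ on $\Omega$ determine its values almost everywhere on $\partial\Omega$. They therefore also determine its \emph{gradient} almost everywhere on $\partial\Omega$. But a fine sawtooth, cut off close to $\partial\Omega$, has slope one on $\partial\Omega$ and arbitrarily small norm in $W^{1,p}(\Omega)$. This forces $|\partial\Omega|=0$.

The first of these steps is essentially \cite[Lemma 2.6]{KUZ}. We prove it directly from the inequalities of Poincar\'e and Morrey, by two classical devices: the test function from the proof of Maz'ya's capacitary Poincar\'e inequality \cite{M}, and the estimate of oscillation on spheres that underlies Teichm\"uller-type bounds. Sawtooth functions are also a standard tool. What appears to be new is their use in place of $\Phi$.

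Some hypothesis is necessary when $q<n-1$, by the next result \cite[Theorems 1.7 and 7.1]{KUZ}.

\begin{thm}\label{thm:example}
Let $n\ge3$, $1\le q<n-1$ and $\frac{(n-1)q}{n-1-q}<p<\infty$. Then some Sobolev $(p,q)$-extension domain $\Omega\subset\rn$ has $|\partial\Omega|>0$.
\end{thm}

As in \cite{KUZ}, we attach thin cylinders to a cube and extend by reflections and cut-offs. We first subtract the even reflection of the function on the cube. The cylinders can then be treated separately, and the extension is an absolutely convergent series. This removes the singular cut-offs of \cite{KUZ}, as well as the density argument based on quasiconformal mappings and Gromov hyperbolicity.

Section 2 fixes the definitions and lists the textbook facts that we use. Theorem \ref{thm:main} is proved in Section 3 and Theorem \ref{thm:example} in Section 4. Section 5 contains complements that are not needed for either proof.

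\section{Preliminaries}

\subsection{Definitions and notation}
We write $u_A$ for the mean value of $u$ over $A$, and set $A(x;s,t)=\{y:s<|y-x|<t\}$. The Sobolev norm is $\|u\|_{W^{1,p}}=\|u\|_{L^p}+\|\nabla u\|_{L^p}$. The letter $C$ denotes constants depending only on $n$, $p$ and $q$.

For open subsets $F$ and $G$ of a ball $B$, let
\[
\Capa_q(F,G;B)=\inf\int_B|\nabla v|^q,
\]
the infimum being over all $v\in W^{1,q}(B)$ with $v\ge1$ a.e.\ on $F$ and $v\le0$ a.e.\ on $G$. Given a domain $\Omega$, we abbreviate
\[
c_q(x,t)=\Capa_q\bigl(\Omega\cap B(x,t),A(x;2t,3t);B(x,4t)\bigr).
\]
If $\Omega$ is replaced by $\rn$, this quantity becomes a positive constant times $t^{n-q}$. Thus $t^{q-n}c_q(x,t)$ is bounded, and \cite[Definition 2.7]{KUZ} takes the following form.

\begin{defn}
The domain $\Omega$ is \emph{$q$-thin} at $x$ if
\[
\int_0^1\bigl(t^{q-n}c_q(x,t)\bigr)^{\frac1{q-1}}\frac{dt}{t}<\infty\quad(q>1),
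\qquad
\lim_{t\to0}t^{1-n}c_1(x,t)=0\quad(q=1).
\]
Otherwise it is \emph{$q$-fat} at $x$.
\end{defn}

\begin{rem}
The capacity of an open set is often defined as a supremum over its compact subsets, using continuous test functions \cite[Chapter 2]{HKM}. By mollification this supremum is at most $c_q(x,t)$, so domains that are fat in that sense are covered. The continuity requirement in \cite[Definition 2.4]{KUZ} has to be read in this way. Otherwise capacity would not distinguish $\Omega$ from $\overline\Omega$, and every domain would be fat at almost every boundary point, contrary to \cite[Theorem 1.4]{KUZ}.
\end{rem}

\subsection{Three facts on Sobolev functions}
Besides the Lebesgue differentiation theorem, the proof of Theorem \ref{thm:main} uses the following; see \cite[Chapter 4]{EG}.

\emph{Locality of the gradient.} If $f,g\in W^{1,1}_{\rm loc}(\rn)$, then $\nabla f=\nabla g$ a.e.\ on the set $\{f=g\}$.

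\emph{Poincar\'e's inequality.} If $B$ is a ball of radius $r$ and $f\in W^{1,q}(B)$, then
\begin{equation}\label{eq:poincare}
\int_B|f-f_B|^q\le Cr^q\int_B|\nabla f|^q.
\end{equation}

\emph{Morrey's inequality on spheres.} Let $q>n-1$ or $n=2$. If a smooth function $f$ has a zero on a sphere $S\subset\rn$ of radius $r$, then
\begin{equation}\label{eq:morrey}
\int_S|f|^q\,d\mathcal H^{n-1}\le Cr^q\int_S|\nabla f|^q\,d\mathcal H^{n-1}.
\end{equation}
For $q>n-1$, this follows from Morrey's oscillation estimate in dimension $n-1$, applied on hemispheres containing the zero. For $n=2$, it follows by integrating along the circle.

\section{Proof of Theorem \ref{thm:main}}

\begin{lem}\label{lem:vanish}
Assume {\rm(a)} or {\rm(b)}. If $w\in W^{1,q}(\rn)$ vanishes a.e.\ in $\Omega$, then it vanishes a.e.\ on $\partial\Omega$.
\end{lem}

\begin{proof}
Almost every $x\in\partial\Omega$ is a Lebesgue point of $w$ at which
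\begin{equation}\label{eq:lebesgue}
\int_{B(x,t)}|\nabla w|^q=O(t^n)\quad\text{as }t\to0.
\end{equation}
Fix such a point $x$.

\emph{Case} (a). It suffices to show that $\Omega$ is $q$-thin at $x$ if $w(x)\ne0$. Let $B=B(x,4t)$, with $t$ so small that $|w_B|\ge|w(x)|/2>0$. Take a $1/t$-Lipschitz function $\eta:\rn\to[0,1]$ that equals $1$ on $B(x,t)$ and $0$ outside $B(x,2t)$. The function $\eta\,(w_B-w)/w_B$ equals $1$ a.e.\ on $\Omega\cap B(x,t)$ and vanishes on $A(x;2t,3t)$. Hence \eqref{eq:poincare} and \eqref{eq:lebesgue} give
\begin{equation}\label{eq:cap}
c_q(x,t)\le\frac{C}{|w(x)|^q}\int_B\bigl(|\nabla w|^q+t^{-q}|w-w_B|^q\bigr)=O(t^n).
\end{equation}
So $t^{q-n}c_q(x,t)=O(t^q)$, and $\Omega$ is $q$-thin at $x$.

\emph{Case} (b). For small $t$, some path $\gamma$ in $\Omega$ joins $B(x,t)$ to the complement of $B(x,2t)$. The mollifications $w_\delta$ of $w$ vanish on $\gamma$ once $\delta<\dist(\gamma,\partial\Omega)$. They therefore have a zero on every sphere $\partial B(x,r)$ with $t<r<2t$. Apply \eqref{eq:morrey} to $w_\delta$, integrate in $r$, and let $\delta\to0$. With $A=A(x;t,2t)$, we obtain
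\[
|w_A|^q\le\frac1{|A|}\int_A|w|^q\le Ct^{q-n}\int_A|\nabla w|^q=O(t^q).
\]
Since $w_A\to w(x)$ as $t\to0$, it follows that $w(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $0<\eps<1$ and $x=(x_1,\dots,x_n)\in\rn$, put
\[
s_\eps(x)=\dist(x_1,\eps\mathbb Z),\qquad
u_\eps(x)=\max\{s_\eps(x)-\dist(x,\partial\Omega),\,0\}.
\]
Then $|\nabla s_\eps|=1$ a.e., and $u_\eps=s_\eps$ on $\partial\Omega$. The function $u_\eps$ is $2$-Lipschitz, takes values in $[0,1]$, and vanishes where $\dist(x,\partial\Omega)\ge\eps$. Thus $u_\eps\in W^{1,q}(\rn)$ and
\[
\|u_\eps\|_{W^{1,p}(\Omega)}\le3\,\bigl|\{x\in\Omega:\dist(x,\partial\Omega)<\eps\}\bigr|^{1/p}\longrightarrow0\quad\text{as }\eps\to0,
\]
because these bounded sets decrease to the empty set.

Let $v_\eps=E(u_\eps|_\Omega)$. Lemma \ref{lem:vanish}, applied to $v_\eps-u_\eps$, shows that $v_\eps=s_\eps$ a.e.\ on $\partial\Omega$. By locality of the gradient, $|\nabla v_\eps|=1$ a.e.\ on $\partial\Omega$. Consequently
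\[
|\partial\Omega|^{1/q}\le\|\nabla v_\eps\|_{L^q(\rn)}\le\|E\|\,\|u_\eps\|_{W^{1,p}(\Omega)}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:example}}

The assumption on $p$ says precisely that
\[
\alpha:=(n-1)\Bigl(\frac1q-\frac1p\Bigr)-1>0.
\]

\subsection{The domain}
Let $D=(0,1)^{n-1}$, and let $K\subset D$ be a compact set with empty interior and positive $(n-1)$-dimensional measure. Let $z_1,z_2,\dots$ be the centres of the Whitney cubes of $D\setminus K$. Since $K$ has empty interior, each of its points is a limit of centres. Choose $0<r_j<1$ so small that the balls $B^{n-1}(z_j,2r_j)$ are pairwise disjoint and contained in $D\setminus K$, and that $\sum_jr_j^\alpha<\infty$. Set
\[
T_j=B^{n-1}(z_j,r_j)\times(-1,1),\qquad
\Omega=\bigl(D\times(-1,0)\bigr)\cup\bigcup_jT_j.
\]
Then $\Omega$ is a domain contained in the box $R=D\times(-1,1)$. Its boundary contains $K\times(0,1)$, so $|\partial\Omega|>0$.

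\subsection{The extension operator}
Let $u\in W^{1,p}(\Omega)$. The even reflection $v(y,t)=u(y,-|t|)$ belongs to $W^{1,p}(R)$, with norm at most $2\|u\|_{W^{1,p}(\Omega)}$. The function $f=u-v\in W^{1,p}(\Omega)$ vanishes for $t<0$.

Define $g_j$ on $R$ as follows. Let $g_j=f$ on $T_j$, let
\[
g_j(z_j+\rho\theta,t)=\Bigl(3-\frac{2\rho}{r_j}\Bigr)f\bigl(z_j+(2r_j-\rho)\theta,t\bigr)
\qquad\bigl(|\theta|=1,\ r_j<\rho<\tfrac32r_j\bigr),
\]
and let $g_j=0$ elsewhere. The reflection used here is $3$-bi-Lipschitz and fixes the lateral boundary of $T_j$. The cut-off factor falls from $1$ to $0$ with slope $2/r_j$. Hence $g_j\in W^{1,p}(R)$, with norm at most $Cr_j^{-1}\|f\|_{W^{1,p}(T_j)}$. Since $g_j$ vanishes outside a set of volume $Cr_j^{n-1}$, H\"older's inequality yields
\[
\|g_j\|_{W^{1,q}(R)}\le Cr_j^{\alpha}\|u\|_{W^{1,p}(\Omega)}.
\]
Therefore the series
\[
E_0u=v+\sum_jg_j
\]
converges absolutely in $W^{1,q}(R)$ and defines a bounded linear operator $E_0:W^{1,p}(\Omega)\to W^{1,q}(R)$.

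For $t<0$, every $g_j$ vanishes and $v=u$. On $T_j$ we have $g_j=u-v$, and $g_i=0$ for $i\ne j$. Thus $E_0u=u$ on $\Omega$. Composing $E_0$ with a bounded extension operator $W^{1,q}(R)\to W^{1,q}(\rn)$ for the box completes the proof. \qed

\section{Final comments}

The proof of Theorem \ref{thm:main} also works for $q=p$. Moreover, by \eqref{eq:cap}, fatness at $x$ can be replaced in (a) by the weaker condition
\[
\limsup_{t\to0}t^{-n}c_q(x,t)=\infty.
\]
Conditions comparing capacity with $t^n$ are familiar from Hedberg's work on approximation; see \cite[Chapter 11]{AH}.

The density estimate of \cite[Theorem 1.3]{KUZ} is asserted under (a) at almost every boundary point, so it is a trivial consequence of Theorem \ref{thm:main}. The estimate of \cite[Theorem 1.1]{KUZ} holds at every boundary point and is of independent interest. For completeness we give a short proof of it as well. The weights below are chosen as in the additivity argument of \cite{U,KUZ}.

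\begin{prop}
Let $\Omega$ be a Sobolev $(p,q)$-extension domain with $1\le q<p<\infty$. For a ball $B=B(x,r)$ with $x\in\partial\Omega$ and $0<r<1$, put
\[
a(B)=\Capa_q\bigl(\Omega\cap B(x,\tfrac r4),\Omega\cap A(x;\tfrac r2,\tfrac{3r}4);B\bigr).
\]
There is a bounded, monotone, countably additive function $\Phi\ge0$ on open sets such that, for all these balls,
\[
\Phi(B)^{p-q}|B\cap\Omega|^q\ge r^{pq}a(B)^p.
\]
\end{prop}

\begin{proof}
Put $b(B)=r^{-p}|B\cap\Omega|$ and $m(B)=(a(B)^p/b(B)^q)^{1/(p-q)}$. Let $\Phi(U)$ be the supremum of $\sum_im(B_i)$ over all finite, possibly empty, families of disjoint such balls in $U$. Then $\Phi$ is monotone, and $\Phi(B)\ge m(B)$ is the required inequality. A ball contained in a disjoint union of open sets lies in one of them, so $\Phi$ is countably additive.

To bound $\Phi$, take a finite disjoint family $B_i=B(x_i,r_i)$ and let $M=\sum_im(B_i)$. The numbers $\lambda_i=(a(B_i)/b(B_i))^{1/(p-q)}$ satisfy
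\[
\lambda_i^qa(B_i)=\lambda_i^pb(B_i)=m(B_i).
\]
Let $u=\sum_i\lambda_i\eta_i$, where $\eta_i:\rn\to[0,1]$ is $4/r_i$-Lipschitz, equals $1$ on $B(x_i,r_i/4)$ and vanishes outside $B(x_i,r_i/2)$. Then $\|u\|_{W^{1,p}(\Omega)}^p\le CM$. If $\lambda_i>0$, then $Eu/\lambda_i$ is admissible for $a(B_i)$. Hence
\[
M\le\|\nabla Eu\|_{L^q(\rn)}^q\le C\|E\|^qM^{q/p}.
\]
Since $q<p$, this bounds $M$ independently of the family.
\end{proof}

Finally, (a) and (b) enter Section 3 only through Lemma \ref{lem:vanish}. A Sobolev $(p,q)$-extension domain therefore has $|\partial\Omega|=0$ if and only if every function in $W^{1,q}(\rn)$ that vanishes on $\Omega$ also vanishes a.e.\ on $\partial\Omega$. This may be of use for the exponents left between \cite{KM} and Theorem \ref{thm:example} (see \cite[Questions 8.2 and 8.3]{KUZ}), which we do not settle here.

\end{document}
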